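\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ind}{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The $C^*$-algebra of a transcendental function]{The $C^*$-algebra of a transcendental meromorphic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A transcendental meromorphic function acts on its Julia set, and this action defines a Cuntz-Pimsner algebra. We show that after removal of at most two points the algebra is always simple, purely infinite and classifiable, and we calculate its $K$-theory from the action on the homology of the Fatou set. For $\lambda e^z$ the groups are $0$ and $\Z/n\Z$ when there is a cycle of Fatou components of period $n$, while multiply connected wandering domains produce every non-cyclic subgroup of $\Q$ as a $K_0$-group. The method applies also to the complex conjugate of an entire function.
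\end{abstract}

\maketitle

\section{Introduction}

Holomorphic dynamical systems are a natural source of Kirchberg algebras, i.e.\ of separable nuclear simple purely infinite $C^*$-algebras, and the Kirchberg-Phillips theorem reduces their identification to a calculation of $K$-theory. For rational functions the algebras were introduced by Kajiwara and Watatani, \cite{KW}. The $K$-theory was found by Nekrashevych, \cite{N}, for a class of hyperbolic maps and by Hume, \cite{H}, for all rational maps. For transcendental functions the only calculation we know of is due to Thomsen, \cite{T}. He showed that the groupoid $C^*$-algebra of a transcendental entire function is a stable Kirchberg algebra with $K_0\simeq K_1\simeq\Z$, provided there are no critical points, the Julia set is the whole plane, and no value is taken at exactly one point.

Here we remove all three conditions, and we allow poles. Theorem \ref{main} determines the algebra of every transcendental meromorphic function, and Theorem \ref{entire} makes the answer explicit for every transcendental entire function. For example, let $f$ be entire with non-empty Fatou set, and suppose that the Julia set contains no critical point and no point $a$ with $f^{-1}(a)=\{a\}$. Then the groupoid $C^*$-algebra of $f$ on its Julia set has
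$$
K_0\simeq\Z^{\max(p-1,0)}\oplus\bigoplus_{i\in I}Q_i,\qquad K_1\simeq\Z/\omega\Z\oplus\Z^{p+w-1}.
$$
In these formulas $p$ is the number of cycles of Fatou components, $\omega$ is the greatest common divisor of their periods and $w$ is the number of grand orbits of wandering domains. There is one non-cyclic group $Q_i\subseteq\Q$ for each grand orbit which contains a multiply connected domain.

The terms involving $p$ and $\omega$, and the contribution from Herman rings in Theorem \ref{main}, are modelled on \cite{N} and \cite{H}. The new difficulties are the infinite degree and the wandering domains. We meet them by translating the Pimsner-Voiculescu sequence into singular homology, and by using the absorbing annuli of Bergweiler, Rippon and Stallard, \cite{BRS}. It turns out that entire functions give uncountably many different algebras, whereas rational functions give only countably many. We do not determine exactly which pairs of groups occur.

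\section{The $C^*$-algebra of a meromorphic function}\label{sec2}

\subsection{The Julia set}
Let $f:\C\to\hC$ be a transcendental meromorphic function, possibly entire. The Fatou set $F$ consists of the points with a neighbourhood where the iterates of $f$ are defined and form a normal family. The Julia set is $J=\hC\setminus F$; thus $\infty\in J$. We write $\deg_zf$ for the local degree and call $z$ critical when $\deg_zf\geq2$, so that multiple poles are critical. We need the following facts, cf.\ Sections 2--4 of \cite{Be}.
\begin{enumerate}
\item[i)] $F$ and $J$ are completely invariant, $J$ is perfect, and $F$ is empty or dense.
\item[ii)] The repelling periodic points are dense in $J$.
\item[iii)] At most two points have a finite backward orbit. The backward orbit of any other point of $J$ is dense in $J$.
\item[iv)] If $U$ is a component of $F$ of period $n$, then either $f^n|_U$ is conjugate to a rotation of a disc or of an annulus (a Herman ring), or $f^{nk}$ converges locally uniformly on $U$ to a constant in $\hC$ as $k\to\infty$.
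\end{enumerate}

Call a subset $Z\subseteq J$ \emph{invariant} when $f^{-1}(Z)\subseteq Z$ and $f(z)\in Z$ for every non-critical $z\in Z\cap\C$. By iii) there is a largest finite invariant set $E$, and $\#E\leq2$. When $f$ is entire we have $\infty\in E$, and a point $a\in J\cap\C$ lies in $E$ if and only if either $f^{-1}(a)=\{a\}$, or $a$ is both an omitted value and a critical point. In the first case $a$ is not critical, because a critical fixed point lies in $F$.

\subsection{The definition}
Set $X=J\setminus E$ and $Y=X\cap\C$, let $C$ be the set of critical points in $Y$, and set $D=Y\setminus C$. Note that $f(Y)\subseteq X$. For $\xi,\eta\in C_c(Y)$ and $a,b\in C_0(X)$ define
$$
(a\xi b)(x)=a(x)\xi(x)b(f(x)),\qquad
\langle\xi,\eta\rangle(y)=\sum_{x\in Y,\ f(x)=y}\deg_xf\cdot\overline{\xi(x)}\eta(x).
$$
The weights and the complete invariance of $J$ ensure that $\langle\xi,\eta\rangle\in C_c(X)$. The completion $\cE$ of $C_c(Y)$ is a $C^*$-correspondence over $C_0(X)$, with injective left action since $Y$ is dense in $X$. We let $\cO_f$ be its Cuntz-Pimsner algebra in the sense of Katsura, \cite{Ka}, and consider $C_0(X)$ and $\cE$ as subspaces of $\cO_f$.

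This is the construction of \cite{KW}, which was extended to general holomorphic maps in \cite{H}. When $f$ is entire and has no critical points in $J$, the space $X$ is the one used in Section 4 of \cite{T}. By Proposition 3.2 of \cite{T}, $\cO_f$ is then the reduced $C^*$-algebra of the groupoid of the local homeomorphism $f:X\to X$.

\section{The Pimsner-Voiculescu sequence in terms of homology}\label{sec3}

The first lemma is the analogue of an observation in \cite{KW}.

\begin{lemma}\label{ideal}
An element $a\in C_0(X)$ acts on $\cE$ as a compact operator if and only if $a\in C_0(D)$.
\end{lemma}
\begin{proof}
If $h\in C_c(D)$ is non-negative and supported in an open set where $f$ is injective, then $h$ acts as the rank one operator $\Theta_{\sqrt h,\sqrt h}$. Such functions span a dense subspace of $C_0(D)$.

Conversely, the fibre of $\cE$ over $y$ is a weighted $l^2$-space on $f^{-1}(y)\cap Y$. If $v_n$ are unit vectors in such fibres and $\langle\xi,v_n\rangle\to0$ for all $\xi\in C_c(Y)$, then $\|Tv_n\|\to0$ for every compact operator $T$. Let $s\in X\setminus D$. When $s\in C$ we use that $J$ is perfect to find $x_n\neq x_n'$ in $D$, both converging to $s$, with $f(x_n)=f(x_n')$, and we take $v_n=2^{-1/2}(\delta_{x_n}-\delta_{x_n'})$. When $s=\infty$ we take $v_n=\delta_{x_n}$, where $x_n\in D$ and $x_n\to\infty$. In both cases $\langle\xi,v_n\rangle\to0$ and $\|av_n\|\to|a(s)|$. Hence $a(s)=0$ if $a$ acts compactly.
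\end{proof}

Thus $\cE$ defines a class $[\cE]\in KK(C_0(D),C_0(X))$. By Theorem 8.6 of \cite{Ka} the groups $K_*(\cO_f)$ fit into a cyclic six-term exact sequence with the two maps
\begin{equation}\label{PV}
\iota_*-[\cE]_*:K_k(C_0(D))\to K_k(C_0(X)),\qquad k=0,1,
\end{equation}
where $\iota$ is the inclusion. To compute these maps, set
$$
S=C\cup(E\cap\C),\qquad M=\C\setminus S,\qquad N=\hC\setminus E.
$$
The set $S$ is closed and discrete in $\C$, so $M$ and $N$ are connected surfaces. Furthermore $D=M\setminus F$ and $X=N\setminus F$, and both the inclusion $\iota$ and $f$ are maps of pairs $(M,F)\to(N,F)$. Homology will be singular homology with integer coefficients.

\begin{prop}\label{dual}
There are isomorphisms
$$
K_0(C_0(D))\simeq H_0(M,F)\oplus H_2(M,F),\qquad K_1(C_0(D))\simeq H_1(M,F),
$$
and similarly with $(X,N)$ in place of $(D,M)$, which turn \eqref{PV} into the maps
$$
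\theta_k=\iota_*-f_*:H_k(M,F)\to H_k(N,F),\qquad k=0,1,2.
$$
\end{prop}
\begin{proof}
Let $W\subseteq\hC$ be open and let $Z$ be closed in $W$. The one-point compactification of $Z$ is an inverse limit of finite complexes of dimension at most two. Therefore rank, first Chern class and determinant give isomorphisms $K^0(Z)\simeq H^0_c(Z)\oplus H^2_c(Z)$ and $K^1(Z)\simeq H^1_c(Z)$ onto \v Cech cohomology with compact supports. By Poincar\'e-Lefschetz duality, cf.\ Section VIII.7 of \cite{D}, we have $H^k_c(Z)\simeq H_{2-k}(W,W\setminus Z)$. These identifications commute with restriction to smaller closed sets. They commute also with the maps induced by an orientation preserving open embedding $W\to W'$ under which $Z$ is the pre-image of a closed set $Z'\subseteq W'$. This gives the isomorphisms and takes care of $\iota$. It remains to show that $[\cE]_*$ corresponds to $f_*$.

Let $M_0$ and $F_0$ be obtained from $M$ and $F$ by deleting the critical points in $F$. By excision $H_*(M_0,F_0)=H_*(M,F)$. Call an open disc $\Delta\subseteq M_0$ \emph{small} when $f$ is injective on it. The restriction of $[\cE]$ to $C_0(\Delta\cap D)$ is then the class of the homomorphism
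$$
C_0(\Delta\cap D)\simeq C_0(f(\Delta)\cap X)\subseteq C_0(X).
$$
Hence $[\cE]_*$ and $f_*$ agree on all classes that come from small discs. Such classes generate $H_0(M,F)$.

Assume that $F\neq\emptyset$. The group $H_1(M_0,F_0)$ is generated by paths with endpoints in $F_0$. Since $F_0$ is dense, each of them is homotopic to a concatenation of paths in small discs with endpoints in $F_0$. So $[\cE]_*=f_*$ on $H_1(M,F)$. Since $H_0(M,F)=H_0(N,F)=0$, the two $K_0$-groups consist of the compactly supported continuous integer-valued functions on $D$ and $X$, respectively. The function attached to a $K$-theory class is its rank, and the function attached to a class in $H_2$ is its local degree. Both $[\cE]_*$ and $f_*$ send a function $g$ to
\begin{equation}\label{transfer}
y\mapsto\sum_{x\in D,\ f(x)=y}g(x).
\end{equation}
For $[\cE]_*$ this follows by counting dimensions of fibres, and for $f_*$ it holds because $f$ is an orientation preserving local homeomorphism near $D$.

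Assume finally that $F=\emptyset$. Then $H_2(M)=0$, so only $H_1(M)$ remains. Let $V$ be the complement in $\hC$ of an arc containing $E$. Then $V'=M\cap f^{-1}(V)$ is open and dense in $M$, and the argument with paths applies to $f:(M,V')\to(N,V)$. Both $[\cE]_*$ and $f_*$ commute with the passage to these pairs, and $H_1(N)\to H_1(N,V)$ is injective because $H_1(V)=0$. Hence they agree on $H_1(M)$.
\end{proof}

\begin{cor}\label{ses}
There are exact sequences
\begin{gather*}
0\to\coker\theta_0\oplus\coker\theta_2\to K_0(\cO_f)\to\ker\theta_1\to0,\\
0\to\coker\theta_1\to K_1(\cO_f)\to\ker\theta_0\oplus\ker\theta_2\to0.
\end{gather*}
When $E=\emptyset$, the fundamental class of $\hC$ in $H_2(N,F)$ is mapped to $[1]$.
\end{cor}

\section{Simplicity and pure infiniteness}\label{sec4}

Let $\Omega$ be the set of points in $J$ whose grand orbit contains no critical point, no periodic point and no point of $E\cup\{\infty\}$. Then $\Omega$ is a completely invariant subset of $D$. It is dense in $X$ because $J$ is perfect and $J\setminus\Omega$ is countable. Let $C_0(X)$ act on $l^2(\Omega)$ by multiplication, and let $\xi\in C_c(Y)$ act by
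$$
\xi\delta_y=\sum_{f(x)=y}\xi(x)\delta_x.
$$
This is a representation of $\cE$ which is injective on $C_0(X)$. It is covariant, since $\sqrt h(\sqrt h)^*$ is multiplication by $h$ for the functions $h$ in the proof of Lemma \ref{ideal}. As $\Omega$ contains no periodic points there is a function $\ell:\Omega\to\Z$ with $\ell\circ f=\ell-1$, and the unitaries $\delta_x\mapsto t^{\ell(x)}\delta_x$, $t\in\mathbb T$, implement a gauge action. By Theorem 6.4 of \cite{Ka} we obtain a faithful representation of $\cO_f$, which we use in the rest of this section. We write $\precsim$ for Cuntz comparison of positive elements, cf.\ Section 2 of \cite{KR}.

\begin{lemma}\label{dom}
For every non-zero positive $b\in\cO_f$ there is a non-zero positive $a\in C_0(X)$ such that $a\precsim b$.
\end{lemma}
\begin{proof}
After scaling $b$ we can find $x\in\Omega$ with $\langle b\delta_x,\delta_x\rangle=1$. Choose a self-adjoint $b'$ with $\|b-b'\|<\frac14$ which is a finite sum of terms $\xi\eta^*$, where $\xi$ and $\eta$ are products of $i\geq0$ and $j\geq0$ elements of $C_c(Y)$, respectively. A product of length $0$ is here an element of $C_0(X)$. The matrix entry of $\xi\eta^*$ at $(z',z)$ vanishes unless $f^i(z')=f^j(z)$. In that case it is $\xi(z')\overline{\eta(z)}$, where $\xi_1\cdots\xi_i$ is identified with the function $\prod_k\xi_k\circ f^{k-1}$.

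Since $x\in\Omega$, every $f^i$ is continuous and injective near $x$, and $f^i(x)\neq f^j(x)$ when $i\neq j$. There is therefore a neighbourhood $V$ of $x$ in $X$ such that the matrix of $b'$ is diagonal over $V\cap\Omega$, with entries given by a continuous function $g$ on $V$. As $g(x)>\frac34$ we may assume that $g>0$. Take $h\in C_c(V)$ with $0\leq h\leq1$ and $h(x)=1$. Then $hb'h=h^2g$, so $\|hbh-h^2g\|<\frac14$. Hence $a=(h^2g-\frac14)_+$ is non-zero and $a\precsim hbh\precsim b$.
\end{proof}

\begin{prop}\label{kirch}
$\cO_f$ is a Kirchberg algebra which satisfies the universal coefficient theorem (UCT). It is unital when $E=\emptyset$ and stable otherwise.
\end{prop}
\begin{proof}
$\cO_f$ is separable, and it is nuclear and satisfies the UCT by Corollary 7.4 and Proposition 8.8 of \cite{Ka}.

Let $\mathcal I$ be a non-zero ideal. By Lemma \ref{dom}, $\mathcal I\cap C_0(X)=C_0(U)$ for a non-empty open set $U\subseteq X$. If $x\in U\cap Y$, take $\xi\in C_c(U\cap Y)$ with $\xi(x)\neq0$. Then $\xi\in\mathcal I$, so $\langle\xi,\xi\rangle\in\mathcal I$ and $f(x)\in U$. If $x\in D$ and $f(x)\in U$, take $\xi$ with $\xi(x)\neq0$, supported in a neighbourhood of $x$ which $f$ maps injectively into $U$. Then $\xi\in\cE\,C_0(U)\subseteq\mathcal I$, so $|\xi|^2=\xi\xi^*\in\mathcal I$ and $x\in U$. This shows that the closed set $J\setminus U$ is invariant. If it were infinite it would be all of $J$ by iii). Hence it is finite and equal to $E$. So $\mathcal I$ contains $C_0(X)$, which contains an approximate unit for $\cO_f$. Thus $\cO_f$ is simple.

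For pure infiniteness we use local contractions at repelling points, as in \cite{An} and \cite{T}. Let $b\in\cO_f$ be non-zero and positive, and let $a\precsim b$ be as in Lemma \ref{dom}. By ii) there is a repelling periodic point $z_0\in Y$, of period $n$ say, with $a(z_0)>0$. Choose $q<1$ and a disc $\Delta$ centred at $z_0$ such that $a>0$ on $\Delta\cap J\subseteq X$, such that $f^n$ is holomorphic and injective on $\Delta$, and such that the inverse branch $\psi$ fixing $z_0$ satisfies $|\psi(z)-z_0|\leq q|z-z_0|$ on $\Delta$. Pick $z_1\in\Delta\cap J$ with $r=|z_1-z_0|>0$. Let $\xi\geq0$ be a continuous function on $X$ which is compactly supported in $\{|z-z_0|<r\}$ and equal to $1$ where $|z-z_0|\leq qr$. The operator
$$
v:\delta_y\mapsto\sum_{f^n(x)=y}\xi(x)\delta_x
$$
is a product of $n$ elements of $C_c(Y)$. We have $vv^*=\xi^2$, while $v^*v$ is a function which equals $1$ where $|z-z_0|\leq r$. Let $h\in C_0(X)$ be non-zero and positive, with support so close to $z_1$ that $h\xi=0$ and $v^*v>0$ on the support of $h$. Then
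$$
\xi^2\oplus h\precsim v^*v\precsim vv^*=\xi^2.
$$
By iteration $h^{\oplus k}\precsim\xi^2\precsim a\precsim b$ for all $k$. Since $\cO_f$ is simple, for any positive $b'$ and $\epsilon>0$ there is a $k$ with $(b'-\epsilon)_+\precsim h^{\oplus k}$. Hence $b'\precsim b$, and $\cO_f$ is purely infinite.

Finally, $\cO_f$ is unital if and only if $X$ is compact, i.e.\ if and only if $E=\emptyset$. Otherwise it is stable by Theorem 1.2 of \cite{Z}.
\end{proof}

\section{The $K$-theory of a meromorphic function}\label{sec5}

Each component $U$ of $F$ is mapped into a component $U'$. A grand orbit of the map $U\mapsto U'$ either contains exactly one cycle or consists of wandering domains. Let $p$ be the number of cycles and $w$ the number of wandering grand orbits. Both may be infinite; $\Z^\infty$ denotes a countable direct sum. Let $\omega$ be the greatest common divisor of the periods of the cycles, with $\omega=0$ when $p=0$.

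The group $H_0(F)$ is free on the components. Let $\varepsilon:H_0(F)\to\Z$ be the augmentation and $\widetilde H_0(F)$ its kernel. We write $H_k(F)^f$ for the kernel of $1-f_*$ on $H_k(F)$, and $\ind(\gamma,z)$ for the winding number. Then $H_1(M)$ is the free abelian group $\Z[S]$, and the inclusion $F\subseteq M$ induces the map
$$
\sigma:H_1(F)\to\Z[S],\qquad\sigma(\gamma)=\sum_{s\in S}\ind(\gamma,s)[s].
$$

\begin{lemma}\label{fatou}
\begin{enumerate}
\item[a)] $H_0(F)^f\simeq\Z^p$ has the sums over the cycles as a basis, and the cokernel of $1-f_*$ on $H_0(F)$ is free on the grand orbits.
\item[b)] $H_1(F)^f$ is free, with one generator for each cycle of Herman rings, namely the sum of the compatibly oriented core curves.
\item[c)] $\coker\sigma$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $H_k(F)^f$ is supported on finitely many components, each of which is the successor of one of them. These components are therefore permuted, and so they are periodic. This gives the first claim in a), and the second is immediate.

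For b) it remains to consider a component $U$ of period $n$ and a class $\gamma\in H_1(U)$ fixed by $f^n_*$. The cases of a disc and a Herman ring are clear. Otherwise iv) gives a point $\zeta$ such that $\gamma$ can be represented in arbitrarily small neighbourhoods of $\zeta$. By Alexander duality $\gamma$ corresponds to a locally constant function on $\hC\setminus U$, defined modulo constants, and this function must be constant off $\zeta$. Since $\hC\setminus U$ has no isolated points, $\gamma=0$.

For c) we may assume that $F\neq\emptyset$. The map $\gamma\mapsto\ind(\gamma,\cdot)$ identifies $H_1(F)$ with the locally constant integer-valued functions on $J$ that vanish at $\infty$. These functions are constant on the components of $J$. A component $K$ with $\infty\notin K$ meets $S$ in a finite set, and it lies in an open and closed subset of $J$ which avoids $\infty$ and $S\setminus K$. The range of $\sigma$ is therefore generated by the sums $\sum_{s\in S\cap K}[s]$. These are sums over disjoint finite sets, and c) follows.
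\end{proof}

We can now define the ingredients of the main result. Let $u\in H_2(N)$ be the fundamental class when $E=\emptyset$. Otherwise $H_2(N)=0$ and we set $u=0$. For $\gamma\in H_1(F)$ let $\nu(\gamma)=\sum_z\deg_zf\cdot\ind(\gamma,z)$, where the sum is over the poles of $f$, and set $\beta(\gamma)=\sigma(\gamma)+\nu(\gamma)u$. Define
$$
G=\bigl(H_1(F)\oplus\Z[S]\oplus H_2(N)\bigr)\big/\bigl\{\gamma-f_*\gamma-\beta(\gamma):\ \gamma\in H_1(F)\bigr\}.
$$
Let $j:H_1(F)\to H_1(N)$ be induced by the inclusion, and set $\mu=\iota_*-f_*:\Z[S]\to H_1(N)$. Since $\mu\circ\sigma=j\circ(1-f_*)$ there is a homomorphism
$$
\rho:G\to H_1(N),\qquad\rho(\gamma+b+ku)=j(\gamma)+\mu(b).
$$

When $F\neq\emptyset$, fix $z_*\in F$ and a path $\delta$ in $N$ from $z_*$ to $f(z_*)$. For each component $U$ choose a path $\alpha_U$ in $M$ from $z_*$ to a point of $U$. Let $\kappa(U)\in H_1(N)$ be the class of the loop which follows $\delta$, then $f\circ\alpha_U$, then a path inside $U'$, and returns along $\alpha_{U'}$. Extend $\kappa$ linearly to $H_0(F)$ and define
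$$
\Lambda:H_0(F)^f\to\Z\oplus\coker\rho,\qquad\Lambda(x)=(\varepsilon(x),\kappa(x)).
$$
The maps $\rho$ and $\kappa$ matter only when $\#E=2$. When $\#E\leq1$ we have $H_1(N)=0$ and $\Lambda$ sends each cycle to its period, so that
\begin{equation}\label{generic}
\ker\rho=G,\quad\coker\rho=0,\quad\ker\Lambda\simeq\Z^{\max(p-1,0)},\quad\coker\Lambda=\Z/\omega\Z.
\end{equation}

By Theorem 4.2.4 of \cite{Ph}, a Kirchberg algebra satisfying the UCT is determined by its $K$-groups, together with the class of the unit if there is one. The following theorem therefore identifies $\cO_f$ up to isomorphism.

\begin{thm}\label{main}
Let $f$ be any transcendental meromorphic function. Then $\cO_f$ is a Kirchberg algebra satisfying the UCT, unital when $E=\emptyset$ and stable otherwise. If $F=\emptyset$, then
$$
K_0(\cO_f)\simeq\Z\oplus\ker\rho,\qquad K_1(\cO_f)\simeq\Z\oplus\coker\rho.
$$
If $F\neq\emptyset$, then
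$$
K_0(\cO_f)\simeq\ker\Lambda\oplus\ker\rho,\qquad
K_1(\cO_f)\simeq\coker\Lambda\oplus\Z^{p+w-1}\oplus\ker\bigl(\beta|_{H_1(F)^f}\bigr).
$$
In the unital case $[1]$ corresponds to $u\in\ker\rho$.
\end{thm}
\begin{proof}
By Proposition \ref{kirch} only the $K$-theory remains, and we use Corollary \ref{ses}. If $F=\emptyset$, then $\theta_0:\Z\to\Z$ is zero, $\theta_1=\mu$ and $H_2(M)=0$, while $\ker\rho=\ker\mu\oplus H_2(N)$. Both sequences split and give the stated groups.

Let $F\neq\emptyset$. Then $H_0(M,F)=H_0(N,F)=0$. Consider first $\theta_2$. The exact sequences of the pairs give $H_2(M,F)=\ker\sigma$ and $H_2(N,F)=\ker j\oplus H_2(N)$. When $E=\emptyset$ the second identification takes $\gamma+ku$ to the function $\ind(\gamma,\cdot)+k$ on $J$. We claim that
$$
\theta_2(\gamma)=\gamma-f_*\gamma-\nu(\gamma)u,\qquad\gamma\in\ker\sigma.
$$
When $E\neq\emptyset$ this is the naturality of the boundary map. When $E=\emptyset$ it follows from \eqref{transfer} and the argument principle, which says that
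$$
\sum_{f(x)=y}\deg_xf\cdot\ind(\gamma,x)=\ind(f_*\gamma,y)+\nu(\gamma).
$$
In particular, $\ker\theta_2$ is the kernel of $\beta$ on $H_1(F)^f$, which is free.

Let $\bar\mu:\coker\sigma\to\coker j$ be induced by $\mu$. Then $\coker\bar\mu=\coker\rho$, and $\ker\bar\mu$ is free by Lemma \ref{fatou} c). The projection $G\to\coker\sigma$ maps $\ker\rho$ onto $\ker\bar\mu$. Its kernel is the quotient of $H_1(F)\oplus H_2(N)$ by the relations with $\gamma\in\ker\sigma$, and on this kernel $\rho$ is given by $j$. The intersection of the kernel with $\ker\rho$ is therefore $\coker\theta_2$. Hence
\begin{equation}\label{kerrho}
\ker\rho\simeq\coker\theta_2\oplus\ker\bar\mu,
\end{equation}
with $u$ corresponding to the fundamental class.

Consider next $\theta_1$. The map $\sum x_UU\mapsto\sum x_U\alpha_U$ splits the boundary maps onto $\widetilde H_0(F)$, so that
$$
H_1(M,F)=\coker\sigma\oplus\widetilde H_0(F),\qquad H_1(N,F)=\coker j\oplus\widetilde H_0(F).
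$$
In $H_1(N,F)$ we have $f\circ\alpha_U=\kappa(U)+\alpha_{U'}-\delta$, and the terms with $\delta$ cancel when $\sum x_U=0$. Thus
$$
\theta_1(b,x)=\bigl(\bar\mu(b)-\kappa(x),\ x-f_*x\bigr).
$$
It follows that there is an exact sequence $0\to\ker\bar\mu\to\ker\theta_1\to\ker\Lambda\to0$. Both ends are free, so $\ker\theta_1\simeq\ker\bar\mu\oplus\ker\Lambda$ is free and both sequences of Corollary \ref{ses} split. Together with \eqref{kerrho} this gives $K_0(\cO_f)$.

It remains to find $\coker\theta_1$. After a change of sign it is the cokernel of the map $\widetilde H_0(F)\to\coker\rho\oplus\widetilde H_0(F)$ given by $x\mapsto(\kappa(x),x-f_*x)$. Since $\varepsilon$ is surjective with kernel $\widetilde H_0(F)$, it is also the cokernel of
$$
H_0(F)\to\Z\oplus\coker\rho\oplus\widetilde H_0(F),\qquad x\mapsto(\varepsilon(x),\kappa(x),x-f_*x).
$$
Projection to the last summand gives an exact sequence
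$$
0\to\coker\Lambda\to\coker\theta_1\to\widetilde H_0(F)/(1-f_*)H_0(F)\to0.
$$
By Lemma \ref{fatou} a) the last group is the kernel of the augmentation $\Z^{p+w}\to\Z$. It is free of rank $p+w-1$, and the formula for $K_1(\cO_f)$ follows.
\end{proof}

If every class in $H_1(F)$ is killed by some power of $f_*$, then $1-f_*$ is invertible on $H_1(F)$ and $G=\Z[S]\oplus H_2(N)$. This happens for $\lambda\tan z$ with $0<\lambda<1$, where $F$ is connected and attracted to $0$, cf.\ \cite{DK}. Here $S=E=\emptyset$, so the algebra is the Cuntz algebra $\cO_\infty$.

\section{The $C^*$-algebra of an entire function}\label{sec6}

In this section $f$ is a transcendental entire function, and $c=\#C$. Let $U$ be a multiply connected component of $F$. By results of Baker, $U$ is a bounded wandering domain, $f^n$ is a proper map of $U$ onto a multiply connected component $U_n$, and $\operatorname{dist}(0,U_n)\to\infty$; see \cite{Ba} and the introduction to \cite{BRS}. Fix $z_0\in U$, set $r_n=|f^n(z_0)|$, and let $\gamma_n$ be the positively oriented circle $|z|=r_n$. Theorems 1.2 and 1.3 of \cite{BRS} contain the following.
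\begin{enumerate}
\item[v)] If $V\subseteq U$ is a neighbourhood of $z_0$, then $\gamma_n\subseteq f^n(V)$ for all large $n$.
\item[vi)] Let $R_n$ be the largest annulus centred at $0$ with $\gamma_n\subseteq R_n\subseteq U_n$. If $K\subseteq U$ is compact, then $f^n(K)\subseteq R_n$ for all large $n$.
\end{enumerate}
Taking $V$ relatively compact in $U$, we see that $f(\gamma_n)\subseteq R_{n+1}$ for large $n$. Hence
\begin{equation}\label{deg}
f_*\gamma_n=d_n\gamma_{n+1}
\end{equation}
in $H_1(F)$, where $d_n$ is the number of zeros of $f$ in $|z|<r_n$, counted with multiplicity. Note that $f$ must take every finite value infinitely often. Indeed, if $f-a=Pe^h$ with $P$ a polynomial, then $|e^{-h}|\leq|P|$ on $\gamma_n$ for large $n$, and Cauchy's estimates force $h$ to be constant. So $d_n\to\infty$, and $E=\{\infty\}$ whenever there is a multiply connected component.

Let $I$ be the set of grand orbits which contain a multiply connected component. For each $i\in I$ choose $U$ and $z_0$, and write $r_{i,n}$, $\gamma_{i,n}$, $d_{i,n}$ for the resulting data. Choose $n_i$ so large that for $n\geq n_i$ the circle $\gamma_{i,n}$ lies in $F$, surrounds a point of $J$ and satisfies \eqref{deg}. Let $Q_i$ be the non-cyclic subgroup of $\Q$ generated by the numbers $(d_{i,n_i}\cdots d_{i,n})^{-1}$, $n\geq n_i$. Let $G_f$ be the abelian group with generators $[s]$, $s\in C$, and $e_{i,n}$, $i\in I$, $n\geq n_i$, and relations
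\begin{equation}\label{rel}
e_{i,n}=d_{i,n}\,e_{i,n+1}+\sum_{s\in C,\ |s|<r_{i,n}}[s].
\end{equation}

\begin{lemma}\label{Gf}
If $E=\{\infty\}$, then $G\simeq G_f$. There is always an exact sequence
$$
0\to\Z[C]\to G_f\to\bigoplus_{i\in I}Q_i\to0,
$$
and it splits if and only if $C$ or $I$ is empty.
\end{lemma}
\begin{proof}
Let $E=\{\infty\}$, so that $S=C$ and $u=0$. The classes $\gamma_{i,n}$ are non-zero and lie in different components, so they form a basis of an $f_*$-invariant subgroup $H'$ of $H_1(F)$. Since $f^n:U\to U_n$ is proper, vi) shows that every compact subset of a component in the grand orbit of $U$ is eventually mapped into the annuli $R_n$. Hence every element of $H_1(F)/H'$ is killed by a power of $f_*$, and $1-f_*$ is invertible on this quotient. By the snake lemma $G$ is unchanged when $H_1(F)$ is replaced by $H'$ in its definition, and this gives the presentation \eqref{rel}.

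The sequence is exact because $1-f_*$ is injective on $H'$ with cokernel $\bigoplus_iQ_i$. Suppose that it splits, and that $s\in C$ and $i\in I$. There is then a homomorphism $G_f\to\Z$ which is $1$ on $[s]$ and $0$ on the other points of $C$. Its values $k_n$ on $e_{i,n}$ satisfy $k_n=d_{i,n}k_{n+1}+1$ for large $n$. Once $d_{i,n}\geq3$ this forces $|k_n|$ to decrease to $0$, after which the equation has no integer solution. This contradiction completes the proof.
\end{proof}

One more piece of notation is needed when there is a point $a\in J$ with $f^{-1}(a)=\{a\}$. After a translation $a=0$ and $f(z)=ze^{h(z)}$. Then $\tilde f(\zeta)=\zeta+h(e^\zeta)$ satisfies $\exp\circ\tilde f=f\circ\exp$ and commutes with translation by $2\pi\sqrt{-1}$. All components of $F$ are simply connected. So for a component $U$ of period $n$ there is a unique integer $k$ such that $\tilde f^n(\tilde U)\subseteq\tilde U+2\pi\sqrt{-1}\,k$ for the components $\tilde U$ of $\exp^{-1}(U)$. Let $L\subseteq\Z^2$ be generated by the pairs $(n,k)$, and let $l$ be its rank.

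\begin{thm}\label{entire}
Let $f$ be any transcendental entire function. Then $\cO_f$ is the stable Kirchberg algebra satisfying the UCT with the following $K$-groups.
\begin{enumerate}
\item[a)] Suppose that no point $a\in J\cap\C$ has $f^{-1}(a)=\{a\}$. If $F=\emptyset$, then $K_0(\cO_f)\simeq\Z^{c+1}$ and $K_1(\cO_f)\simeq\Z$. If $F\neq\emptyset$, then
$$
K_0(\cO_f)\simeq\Z^{\max(p-1,0)}\oplus G_f,\qquad K_1(\cO_f)\simeq\Z/\omega\Z\oplus\Z^{p+w-1}.
$$
\item[b)] Suppose that there is such a point. If $F=\emptyset$, then $K_0(\cO_f)\simeq\Z^{c+2}$ and $K_1(\cO_f)\simeq\Z^2$. If $F\neq\emptyset$, then
$$
K_0(\cO_f)\simeq\Z^{c+1+p-l},\qquad K_1(\cO_f)\simeq\Z^2/L\oplus\Z^{p+w-1}.
$$
\end{enumerate}
\end{thm}
\begin{proof}
We apply Theorem \ref{main}. Since multiply connected components wander, there are no Herman rings and $H_1(F)^f=0$. When $E=\{\infty\}$, a) follows from \eqref{generic} and Lemma \ref{Gf}.

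Let $E=\{\infty,a\}$. Then $H_1(F)=0$, so $G=\Z[C]\oplus\Z[a]$ and $\rho=\mu$. The group $H_1(N)\simeq\Z$ is generated by a small circle around $a$. For $s\in C$ we have $s\neq a$ and $f(s)\neq a$, and hence $\mu[s]=0$. If $a$ is omitted, then $\mu[a]=1$. Thus $\ker\rho=\Z[C]=G_f$ and $\coker\rho=0$, and we obtain a) again.

If $f^{-1}(a)=\{a\}$, then $\deg_af=1$ and $\mu[a]=0$. Thus $\ker\rho\simeq\Z^{c+1}$ and $\coker\rho=\Z$, which settles the case $F=\emptyset$. Otherwise, take $a=0$ and a logarithm $\zeta_*$ of $z_*$, and lift all paths from $\zeta_*$. Choose $\delta$ such that its lift ends at $\tilde f(\zeta_*)$, and let $\tilde U$ be the component of $\exp^{-1}(U)$ where the lift of $\alpha_U$ ends. Then $\tilde f(\tilde U)\subseteq\widetilde{U'}+2\pi\sqrt{-1}\,\kappa(U)$. So $\Lambda$ sends each cycle to its pair $(n,k)$, and b) follows.
\end{proof}

Theorem 5.1 of \cite{T} is the case $F=C=\emptyset$ of a). When $C=\emptyset$ we have $G_f=\bigoplus_iQ_i$, which gives the formulas in the introduction. In that case $K_0(\cO_f)$ is free if and only if all components of $F$ are simply connected.

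\begin{cor}\label{exp}
Let $f(z)=\lambda e^z$, $\lambda\neq0$. If $F=\emptyset$, then $K_0(\cO_f)\simeq K_1(\cO_f)\simeq\Z$. Otherwise $F$ has exactly one cycle of components, and if its period is $n$, then
$$
K_0(\cO_f)=0,\qquad K_1(\cO_f)\simeq\Z/n\Z.
$$
Every $n\geq1$ occurs.
\end{cor}
\begin{proof}
We have $C=\emptyset$ and $E=\{\infty\}$. Since $f$ has only one singular value, it has no wandering domains and at most one cycle of Fatou components, cf.\ \cite{EL}. Now apply Theorem \ref{entire} a). If $\zeta$ is a primitive $n$'th root of unity and $\lambda=\zeta e^{-\zeta}$, then $\zeta$ is a fixed point with multiplier $\zeta$, and its parabolic basins have period $n$.
\end{proof}

In particular, the algebra is the stabilisation of $\cO_2$ when $0<\lambda\leq\frac1e$. If $n=p\omega$, the $p$'th iterate of $\lambda e^z$ has $p$ cycles of period $\omega$, so all finite values $p,\omega\geq1$ occur in Theorem \ref{entire}. We show next that the groups $Q_i$ are arbitrary. The function is an infinite product of the kind used by Baker, \cite{Ba0}, and Bishop, \cite{Bi}.

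\begin{prop}\label{real}
Let $Q_1,\dots,Q_m$, $m\geq1$, be non-cyclic subgroups of $\Q$. There is a transcendental entire function $f$ without critical points in its Julia set such that
$$
K_0(\cO_f)\simeq Q_1\oplus\dots\oplus Q_m,\qquad K_1(\cO_f)\simeq\Z^m.
$$
\end{prop}
\begin{proof}
Each $Q_i$ is the union of a strictly increasing chain of cyclic groups, and by telescoping we can make the successive indices as large as we please. We can therefore choose integers $d_1\geq100$ and $d_{n+1}\geq10d_n$ such that $Q_i$ is isomorphic to the group generated by the numbers $(d_id_{i+m}\cdots d_{i+km})^{-1}$, $k\geq0$. Set $d_0=0$ and $k_n=d_n-d_{n-1}$. Define $t_n=20n$ for $1\leq n\leq m+1$, and
$$
t_{n+m+1}=t_{n+m}+d_n(t_{n+1}-t_n),\qquad n\geq1.
$$
The function $\phi(t)=t_{m+1}-5+\sum_nk_n\max(t-t_n,0)$ has slope $d_n$ on $[t_n,t_{n+1}]$, and $\phi(t_n)=t_{n+m}-5$. Set
$$
f(z)=e^{t_{m+1}-5}\prod_{n\geq1}(1-w_n),\qquad w_n=(e^{-t_n}z)^{k_n}.
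$$
With $t=\log|z|$, the plane is partitioned into the disc $B_0=\{t\leq t_1-1\}$ and the annuli
$$
A_n=\{|t-t_n|<1\},\qquad B_n=\{t_n+1\leq t\leq t_{n+1}-1\},\qquad n\geq1.
$$
Let $v_n=w_n$ when $|w_n|\leq1$ and $v_n=w_n^{-1}$ otherwise. Then
$$
\log|f(z)|=\phi(t)+\sum_n\log|1-v_n|,\qquad\frac{zf'(z)}{f(z)}=\sum_n\frac{k_nw_n}{w_n-1}.
$$
Off $A_n$ we have $|v_n|\leq e^{-k_n}$, and $\sum_nk_ne^{-k_n}<10^{-3}$. This has three consequences.

First, $\log|f|$ differs from $\phi(t)$ by less than $1$ on $B=\bigcup_nB_n$. Hence $f$ maps $B_n$ into the interior of $B_{n+m}$ for all $n\geq0$, and so $B\subseteq F$. Second, if $z\in A_n$ and $|w_n|\leq\frac12$, then
$$
t_{n+m}-6-d_{n-1}<\log|f(z)|<t_{n+m}-4.
$$
Since $t_{n+m}-t_{n+m-1}\geq d_{n-1}+7$ it follows that $f(z)\in B_{n+m-1}$. Third, if $z\in A_n$, $|w_n|>\frac12$ and $f(z)\neq0$, then
$$
\left|\frac{zf'(z)}{f(z)}\right|\geq\frac{k_n}3-d_{n-1}-1\geq2.
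$$

Let $\Sigma$ be the set of points whose forward orbit avoids $B$. It contains $J\cap\C$, and $|zf'(z)/f(z)|\geq2$ on $\Sigma$. In particular $C=\emptyset$. If $\Sigma$ contained a disc, each $f^k$ would map it into one of the $A_n$. The harmonic functions $\log|f^k|$ would then have oscillation at most $2$ on the disc, and hence bounded gradients at its centre. But these gradients grow at least like $2^k$. So $\Sigma$ has no interior, and every component of $F$ is eventually mapped into a component which contains some $B_n$.

For large $n$ the annulus $B_n$ surrounds a point of $J$, so its component $U$ is multiply connected. Thus $p=0$ and $E=\{\infty\}$. Suppose that $U$ contains also $B_{n'}$ with $n'>n$. By vi), for all large $k$ the component $f^k(U)$ contains an annulus centred at $0$ which meets both $B_{n+km}$ and $B_{n'+km}$. It contains then the zero $\exp(t_{n+km+1})$ of $f$. So $0\in f^{k+1}(U)$ for all large $k$, which is impossible for a wandering domain. It follows that there are exactly $m$ grand orbits, namely those of $B_1,\dots,B_m$. A circle centred at $0$ in $B_n$ surrounds $d_n$ zeros, so the groups attached to these grand orbits are isomorphic to $Q_1,\dots,Q_m$. Theorem \ref{entire} a), with $\omega=0$ and $w=m$, completes the proof.
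\end{proof}

\section{The $C^*$-algebra of $\overline f$}

Let $f$ be a transcendental entire function and set $g(z)=\overline{f(z)}$. Then $g^2$ is entire, and we let $F$ and $J$ be its Fatou and Julia sets. The sets $E$ and $C$, the numbers $c$ and $w$, and the algebra $\cO_g$ are defined as before, with $g$ in place of $f$. Let $p_0$ and $p_1$ be the numbers of $g$-cycles of components of even and odd period, respectively.

If $U$ is a multiply connected component, then so is $g(U)$, by the argument principle. Applying v) and vi) to $g^2$ and these two components we obtain circles $\gamma_n$ with $-g_*\gamma_n=d_n\gamma_{n+1}$ for large $n$, where $d_n$ is the number of zeros of $f$ inside $\gamma_n$. We define $G_g$ by \eqref{rel}.

\begin{thm}\label{anti}
Assume that $E=\{\infty\}$. Then $\cO_g$ is a stable Kirchberg algebra satisfying the UCT. If $F=\emptyset$, then $K_0(\cO_g)\simeq\Z/2\Z\oplus\Z^c$ and $K_1(\cO_g)=0$. If $F\neq\emptyset$, then
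$$
K_0(\cO_g)\simeq\Z^{p_0}\oplus G_g,\qquad K_1(\cO_g)\simeq\Z^{p_0+w}\oplus(\Z/2\Z)^{\max(p_1-1,0)}.
$$
\end{thm}
\begin{proof}
The arguments in Section \ref{sec4} go through when ii) and iii) are applied to $g^2$. The only change in Section \ref{sec3} is that $g$ reverses orientation, so that $[\cE]_*$ corresponds to $-g_*$ and $\theta_k=\iota_*+g_*$. When $F=\emptyset$, the map $\theta_0$ is multiplication by $2$ and $\theta_1$ is the map $\Z[C]\to0$. This gives the first case.

Let $F\neq\emptyset$. A class in $\ker\theta_2$ is fixed by $g^2_*$, and hence it is zero by Lemma \ref{fatou} b). Since $H_1(N)=0$, the proofs of Theorem \ref{main} and Lemma \ref{Gf}, with $-g_*$ in place of $f_*$, show that
$$
K_0(\cO_g)\simeq\ker\psi\oplus G_g,\qquad K_1(\cO_g)\simeq\coker\psi,
$$
where $\psi$ is the restriction of $1+g_*$ to $\widetilde H_0(F)$. On $H_0(F)$ the kernel of $1+g_*$ has the alternating sums over the even cycles as a basis. These sums lie in $\widetilde H_0(F)$, so $\ker\psi\simeq\Z^{p_0}$. To the cokernel of $1+g_*$ on $H_0(F)$ each grand orbit contributes $\Z/2\Z$ if it contains an odd cycle, and $\Z$ otherwise. Since $\varepsilon\circ(1+g_*)=2\varepsilon$, the snake lemma identifies $\coker\psi$ with the kernel of the map
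$$
\Z^{p_0+w}\oplus(\Z/2\Z)^{p_1}\to\Z/2\Z
$$
which sends every generator to $1$. This kernel is the stated group.
\end{proof}

For $F=C=\emptyset$ we get the stabilisation of $\cO_3$, as in Theorem 6.1 of \cite{T}, but without the assumption that $f$ commutes with complex conjugation.

\end{document}
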